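# Perfect Secrecy Capacity and Optimal Secrecy Exponent of the Untrusted Relay Channel at High SNR

Claude

*Autonomous unpublished manuscript*

## Abstract

This paper considers a two-hop Gaussian channel in which the destination jams an untrusted relay while the source transmits. Known capacity results for this channel only require the leakage to be sublinear in the block length $n$. We determine the capacity when the leakage must be at most $e^{-nE}$, including perfect secrecy, where $E=\infty$ and the leakage is exactly zero. Let $s_1$, $s_2$ and $s_r$ be the signal-to-noise ratios (SNRs) of the source, the jamming signal and the relay. For two-phase codes, which may be preceded by a handshake of $o(n)$ symbols, the capacity is

$$
\min\left\{\frac12\log(1+s_r),\ \frac12\log\frac{s_1s_2}{s_1+s_2+2\sqrt{(1-e^{-2E})s_1s_2}}\right\}+o(1)
$$

as $s_1,s_2\to\infty$, uniformly in $E$ and $s_r$. In particular, the perfect secrecy capacity is strictly below the strong secrecy capacity at high SNR. At equal SNRs the difference tends to $1/2$ bit. The converse passes from the entropy power inequality to the Brunn–Minkowski inequality as $E$ grows. The matching scheme uses one handshake round and no shared key, and its perfectly secure rate at equal SNRs exceeds the best previously known rate by $1.44$ bits. A two-round variant is asymptotically optimal even if the source cannot hear the relay.

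## I. Introduction

Shannon called a system perfectly secret if the eavesdropper's observation is independent of the message [1]. Physical-layer security has mostly used the weaker requirement of Wyner [2], that the leakage per symbol vanish. On the Gaussian wire-tap channel [3] some relaxation is unavoidable, because convolution with a Gaussian density is injective. Later work asked for strong secrecy, where the total leakage vanishes, and then for exponentially small leakage [4]. Exact exponents are known for random code ensembles [5], but such results do not limit what other codes can do.

The untrusted relay channel is a basic model in which the legitimate nodes control part of the eavesdropper's noise. The source reaches the destination only through a relay that must not learn the message, and the destination protects the message by jamming. Existing schemes fall into two groups.

In the first group the jamming signal is Gaussian. Examples are the compress-and-forward scheme of He and Yener [6] and the modulo-and-forward (MF) scheme of Zhang, Fan, Peng and Poor [7]. In the second group both signals lie on a lattice, and the relay decodes their sum [8]–[10]. When all three SNRs equal $s$, Ren *et al.* [9] achieve weak secrecy at $1/2$ bit below $\frac12\log s$, which meets the upper bound of [6] as $s\to\infty$.

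Vatedka, Kashyap and Thangaraj [10] discovered that this channel also permits perfect secrecy at a positive rate. Their rate is $2.44$ bits below $\frac12\log s$. To our knowledge, no upper bound specific to perfect secrecy, or to a given leakage exponent, has been available. It has therefore been unknown whether these stronger guarantees cost any rate at all.

We answer this question at high SNR. The cost comes from the rare event that the jamming vector is partly aligned with the codeword. Correlation $\rho$ occurs with probability about $(1-\rho^2)^{n/2}$, and it raises the received power from $s_1+s_2$ to $s_1+s_2+2\rho\sqrt{s_1s_2}$. A code with leakage $e^{-nE}$ must still hide the message when $\rho=\sqrt{1-e^{-2E}}$. We prove that no choice of codebook or jamming distribution avoids this cost, and that every other source of leakage can be cancelled exactly.

The paper makes three contributions.

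1. **The Leakage Cancellation Scheme:** With exponentially small probability the destination stays quiet, and the source sends a signal that cancels the residual leakage of a lattice code. One handshake round lets the two nodes agree on this event independently of everything the relay sees.

2. **Analysis of the Capacity for Every Secrecy Exponent:** We prove an upper bound for all codes in the model, which matches the scheme within $2.5\min\{s_1,s_2\}^{-1/3}$ nats. For perfect secrecy the high-SNR capacity is
$$
\min\left\{\frac12\log(1+s_r),\ \log\frac{\sqrt{s_1s_2}}{\sqrt{s_1}+\sqrt{s_2}}\right\}.
$$

3. **Analysis without Feedback to the Source:** The same formula holds, as all three SNRs grow, when the source has no receiver.

The upper bound covers the two-phase codes of [6]–[10], which have no handshake. The achievability results use the handshake. Codes that adapt their inputs to feedback throughout the block, as in [11], are outside the model.

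The rest of the paper is arranged as follows. Section II gives the model, and Section III describes the scheme. Section IV derives the upper bound and the achievable rate and compares them with earlier schemes. Section V removes the feedback to the source, and Section VI concludes. The lemmas are proved in the appendices.

## II. System Model

A source $\mathsf S$ communicates with a destination $\mathsf D$ through a half-duplex relay $\mathsf R$. There is no direct link. The relay follows the protocol, but it tries to learn the message. As in [7], we treat one real dimension and assume that the channel is known. Logarithms are natural.

After normalization, if $\mathsf S$ sends $x$ and $\mathsf D$ sends $j$, then $\mathsf R$ receives $x+j+z$. If $\mathsf R$ sends $x_r$, then $\mathsf D$ receives $x_r+z_d$ and $\mathsf S$ receives $x_r+z_s$. All noises are independent and zero-mean Gaussian. The noises $z$ and $z_d$ have variance one, and $z_s$ has an arbitrary finite variance $\sigma_s^2$.

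A code of length $n$ and rate $R$ carries a message $M$ uniform on $\mathcal M=\{1,\dots,\lceil e^{nR}\rceil\}$. Each node has private randomness, and no key is shared. Transmission has three steps.

1. *Handshake.* There are $k=o(n)$ rounds. In each round $\mathsf S$ and $\mathsf D$ send one symbol each, and then $\mathsf R$ sends one symbol. A symbol may depend on everything its sender knows.
2. *Multiple access phase.* Using what they know after the handshake, $\mathsf S$ and $\mathsf D$ send $X,J\in\mathbb R^n$. The relay receives
$$
Y=X+J+Z .
$$
3. *Forwarding phase.* The relay sends $n$ symbols, and $\mathsf D$ estimates $M$.

The expected total energies of $\mathsf S$, $\mathsf D$ and $\mathsf R$ are at most $ns_1$, $ns_2$ and $ns_r$, where $s_1,s_2,s_r>0$. The case $k=0$ is the usual two-phase model.

The leakage $\mathcal L_n$ is the mutual information between $M$ and the relay's entire view, including its private randomness. For a *secrecy exponent* $E\in(0,\infty]$ we require

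$$
\mathcal L_n\le e^{-nE}. \tag{1}
$$

Thus $E=\infty$ means perfect secrecy. We write

$$
\rho(E)=\sqrt{1-e^{-2E}},\qquad C_r=\frac12\log(1+s_r),\qquad
F_\rho(s_1,s_2)=\frac12\log\frac{s_1s_2}{s_1+s_2+2\rho\sqrt{s_1s_2}} .
$$

## III. Leakage Cancellation Scheme

Fix $E$ and a rate $0<R<\min\{C_r,F_{\rho(E)}(s_1,s_2)\}$. By continuity, we can choose powers $p_1<s_1$, $p_2<s_2$, $p_r<s_r$ and numbers $v>1$, $0<\delta<E$ and $\rho'$ such that

$$
R+8\delta<\min\Big\{\tfrac12\log(1+p_r),\ F_{\rho'}(p_1,p_2)-\tfrac12\log v\Big\}. \tag{2}
$$

Here $\rho'=1$ if $E=\infty$, and $\rho(E)<\rho'<1$ otherwise. All statements below concern sufficiently large $n$.

### A. Lattice Encoding at S

By [12], there are lattices that are simultaneously good for packing and for Gaussian noise. We use the following consequence. There is a lattice $\Lambda\subset\mathbb R^n$ of covolume $(2\pi ev)^{n/2}$ and minimum distance at least $\sqrt n$, such that $Z$ lies in its Voronoi cell with probability tending to one.

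The next lemma, proved in Appendix I, supplies the encoding distributions $f_m$ and the jamming distribution $\mu$.

**Lemma 1.** *There are shifts $\omega_1,\omega_2$, a homomorphism $\chi$ from $\Lambda$ to an abelian group of order $e^{n(R+7\delta)+O(1)}$, and probability distributions $f_m$ on $\Lambda+\omega_1$, $\mu$ on $\Lambda+\omega_2$ and $\tilde p_m$ on $\Lambda+\omega_1+\omega_2$ with the following properties.*

*(a) The distributions $f_m$, $\mu$ and $\tilde p_m$ are supported in the centered balls of radii $\sqrt{np_1}$, $\sqrt{np_2}$ and $\sqrt{np_1}+\sqrt{np_2}$, respectively.*

*(b) If $x$ is in the support of $f_m$, then $\chi(x-\omega_1)$ determines $m$.*

*(c) The total variation distance between $f_m*\mu$ and $\tilde p_m$ is at most $\tau_n$. Here $\tau_n=0$ if $E=\infty$, and otherwise $\tau_n\le e^{-nE'}$ for some $E'>E$.*

*(d) For a constant $c$, $\ \sum_y\max_m|\tilde p_m(y)-\tilde p_1(y)|\le c\,e^{-\delta n}$.*

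The maximum in (d) is inside the sum, as in maximal leakage [13]. One small measure therefore dominates the leakage of all messages at once. This is what makes exact cancellation possible.

### B. Mode Selection at S and D

The handshake gives $\mathsf S$ a mode $\alpha\in\{\mathrm d,\mathrm i,\mathrm c\}$, for data, idle or cancel. It gives $\mathsf D$ a mode $\beta\in\{\mathrm j,\mathrm q\}$, for jam or quiet. We require that $M$, the pair $(\alpha,\beta)$ and the relay's view of the handshake be mutually independent. We also require that the probabilities $\pi_{\alpha\beta}$ satisfy

$$
\pi_{\mathrm{dj}}\to1,\qquad \pi_{\mathrm{cq}}\ge e^{-\delta n/2},\qquad
\pi_{\mathrm{dq}},\,\pi_{\mathrm{cj}}\le\eta_n:=e^{-n(R+2\delta)} . \tag{3}
$$

One round suffices. The two nodes send $G\zeta_1$ and $G\zeta_2$, where $\zeta_1,\zeta_2$ are private standard Gaussian variables and $G$ is a constant. The relay receives $Y_0=G(\zeta_1+\zeta_2)+Z_0$ and retransmits it. With $\kappa=G/(2G^2+1)$, the nodes compute

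$$
U_1=\zeta_1-\kappa(Y_0+Z_s),\qquad U_2=-\zeta_2+\kappa(Y_0+Z_d).
$$

Both variables are uncorrelated with $Y_0$. By joint Gaussianity, $(U_1,U_2)$ is independent of $Y_0$. Moreover,

$$
\operatorname{Var}U_1\ge\frac12,\qquad
\operatorname{Var}(U_1-U_2)=\frac{2}{2G^2+1}+\kappa^2(1+\sigma_s^2).
$$

Put $t_n=\sqrt{\delta n/20}$. The source chooses mode $\mathrm d$ if $U_1\le t_n$, mode $\mathrm c$ if $U_1>3t_n$, and mode $\mathrm i$ otherwise. The destination is quiet exactly when $U_2>2t_n$.

Each of the pairs $\mathrm{dq}$ and $\mathrm{cj}$ requires $|U_1-U_2|>t_n$. This event has probability at most $\eta_n$ if the constant $G$ is large enough. Also, $\Pr(U_1>3t_n)\ge e^{-0.45\delta n-o(n)}$ and $\pi_{\mathrm{dj}}\to1$. Hence (3) holds, and each node spends only constant energy.

### C. Cancellation at S

In the multiple access phase, $\mathsf D$ draws $J$ from $\mu$ in mode $\mathrm j$ and sends $0$ in mode $\mathrm q$. Given message $m$, the source draws $X$ from $f_m$ in mode $\mathrm d$ and sends $0$ in mode $\mathrm i$. In mode $\mathrm c$ it draws $X$ from a distribution $r_m$, which we now construct.

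Let $\mathbf 1_0$ be the unit mass at the origin. The law of $X+J$ given $m$ is

$$
P_m=\pi_{\mathrm{dj}}\,f_m*\mu+\pi_{\mathrm{dq}}\,f_m+r_m*(\pi_{\mathrm{cq}}\mathbf 1_0+\pi_{\mathrm{cj}}\mu)+\pi_{\mathrm{ij}}\mu+\pi_{\mathrm{iq}}\mathbf 1_0 . \tag{4}
$$

The signed measure to be cancelled is

$$
e_m=\pi_{\mathrm{dj}}(\tilde p_m-\tilde p_1)+\pi_{\mathrm{dq}}(f_m-f_1),
$$

which has total mass zero. Let $e^*=\max_m|e_m|$, taken pointwise. By Lemma 1(d) and (3),

$$
\|e^*\|_1\le ce^{-\delta n}+\eta_n|\mathcal M|\le(c+1)e^{-\delta n}.
$$

Since $\pi_{\mathrm{cj}}/\pi_{\mathrm{cq}}\le1/2$, the measure $\pi_{\mathrm{cq}}\mathbf 1_0+\pi_{\mathrm{cj}}\mu$ has the convolution inverse

$$
\nu=\frac1{\pi_{\mathrm{cq}}}\sum_{i\ge0}\Big(-\frac{\pi_{\mathrm{cj}}}{\pi_{\mathrm{cq}}}\Big)^i\mu^{*i},
\qquad \|\nu\|_1\le2e^{\delta n/2}.
$$

The measure $u=|\nu|*e^*$ dominates every $|\nu*e_m|$, and $\|u\|_1\le2(c+1)e^{-\delta n/2}<1$. Therefore

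$$
r_m=u-\nu*e_m+(1-\|u\|_1)\mathbf 1_0
$$

is a probability distribution. With this choice, the third term of (4) equals $-e_m$ plus a measure that does not depend on $m$. Consequently,

$$
P_m=P^\circ+\pi_{\mathrm{dj}}\,(f_m*\mu-\tilde p_m), \tag{5}
$$

where $P^\circ$ is a probability distribution that does not depend on $m$.

A rare branch that turns an approximate law into an exact one is familiar from exact distributed simulation [14]. Here the branch must also be hidden from the relay, and the unavoidable disagreements between the two nodes must be cancelled too.

### D. Hashing at R and Decoding at D

The relay rounds $Y-\omega_1-\omega_2$ to the nearest point of $\Lambda$ and applies $\chi$. It forwards the result using a point-to-point code with codeword energy at most $np_r$. By (2), this code can have vanishing maximal error probability.

In modes $(\mathrm d,\mathrm j)$, the destination thus obtains $\chi(X-\omega_1)+\chi(J-\omega_2)$ with probability tending to one. It subtracts the second term and recovers $M$ by Lemma 1(b).

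## IV. Secrecy Capacity Analysis

Part A defines the capacity, and Part B bounds it from above. Part C evaluates the scheme of Section III. Part D compares the result with earlier work.

### A. Capacity for a Given Secrecy Exponent

A rate is achievable with exponent $E$ if some sequence of codes has vanishing error probability and satisfies (1) for all large $n$. Let $C(E)$ be the supremum of these rates.

We will use the identity

$$
F_\rho(a^2,b^2)=-\tfrac12\log\big(a^{-2}+b^{-2}+2\rho\,a^{-1}b^{-1}\big). \tag{6}
$$

It shows that $F_\rho$ is increasing and concave in $(\log a,\log b)$. Multiplying both powers by $\gamma$ adds $\frac12\log\gamma$ to $F_\rho$.

### B. Upper Bound on the Secrecy Rate

Consider any sequence of codes that achieves rate $R$ with exponent $E$. The destination receives $n+k$ symbols of expected total energy at most $ns_r$, so Fano's inequality gives $R\le C_r$. We derive the second bound in four steps. The lemmas are proved in Appendix II.

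#### 1) Removing the handshake

Let $T$ consist of the relay's private randomness and its $k$ handshake observations. Let $A$ consist of $M$, the private randomness of $\mathsf S$, and the noises at $\mathsf S$ during the handshake. Let $B$ consist of the private randomness of $\mathsf D$ and its handshake noises. Then $X$ is a function of $(A,T)$, and $J$ is a function of $(B,T)$.

**Lemma 2.** *There is a discrete function $K$ of $(A,B,T)$ with $H(K)=o(n)$ such that, given $\Theta=(T,K)$, the density of $(A,B)$ with respect to the product of its conditional marginals lies in $[e^{-2k},e^{2k}]$.*

Put $V=X+Z$. The destination's view is a function of $(B,T,V)$ and independent noise. Fano's inequality gives

$$
nR\le I(M;\Theta)+I(M;V|\Theta)+I(M;B|V,\Theta)+o(n).
$$

The first term is at most $\mathcal L_n+H(K)$. The third is at most $I(A;B|\Theta)\le2k$. Hence

$$
nR\le I(M;V|\Theta)+o(n). \tag{7}
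$$

#### 2) Aligning the jamming signal with the codeword

Fix $\lambda>0$ and $0\le\rho<\rho(E)$. With an independent standard Gaussian vector $Z'$, define

$$
\tilde J=J+\lambda Z',\qquad \tilde Y=V+\tilde J .
$$

Since $\tilde Y=Y+\lambda Z'$, we have $I(M;T,\tilde Y)\le\mathcal L_n$. Let $P$ denote the actual law of all these variables. We compare it with a law under which $\tilde J$ is aligned with $V$.

**Lemma 3.** *Let $V$ and $\tilde J$ be random vectors in $\mathbb R^n$ with finite second moments, each having an independent nondegenerate Gaussian component. Write $h(V)=\frac n2\log(2\pi ea^2)$ and $h(\tilde J)=\frac n2\log(2\pi eb^2)$. They have a coupling under which*

$$
h(V+\tilde J)\ge\frac n2\log\big(2\pi e(a^2+b^2+2\rho ab)\big). \tag{8}
$$

*Under this coupling, the information density $\iota$ of $(V,\tilde J)$ is a sum of $n$ i.i.d. variables. Their law depends only on $\rho$, and their mean is $-\frac12\log(1-\rho^2)$.*

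Inequality (8), for some coupling with this mutual information, is due to Aras and Courtade [15]. They showed that it interpolates between the entropy power and Brunn–Minkowski inequalities. We also need $\iota$ to concentrate, so we give an explicit coupling by adapting Rioul's transport argument [16].

Define a law $Q$ as follows. The variables $(\Theta,M,X,V)$ have the same law as under $P$. Given these variables, $\tilde J$ is drawn conditionally on $V$ from the coupling of Lemma 3, applied to the laws of $V$ and $\tilde J$ given $\Theta$. Thus, under $Q$ and given $\Theta$,

$$
M-X-V-\tilde Y \quad\text{is a Markov chain.} \tag{9}
$$

By Lemma 2, $dQ/dP\le e^{\iota+2k}$ on $(\Theta,M,X,V,\tilde J)$. Choose a finite $E''$ with $-\frac12\log(1-\rho^2)<E''<E$. The law of large numbers gives, for every event $\mathcal E$,

$$
Q(\mathcal E)\le o(1)+e^{nE''+2k}P(\mathcal E). \tag{10}
$$

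#### 3) Applying the secrecy constraint

Let

$$
\xi=\log\frac{P(M|T,\tilde Y)}{P(M)}\le\log|\mathcal M| .
$$

Since $\mathbb E_Pe^{-\xi}\le1$ and $\xi-1+e^{-\xi}\ge0$,

$$
\mathcal L_n\ge\mathbb E_P\,\xi\ge\mathbb E_P[\xi-1+e^{-\xi}]\ge e^{-1}P(\xi>1).
$$

By (1) and (10), $Q(\xi>1)\to0$. Hence $\mathbb E_Q\,\xi\le o(n)$.

Bayes' rule gives

$$
\frac{P(\tilde Y|M,\Theta)}{P(\tilde Y|T)}\le\frac{1}{P(K|M,T)}\cdot\frac{P(M)}{P(M|T)}\cdot e^{\xi}.
$$

The pair $(M,\Theta)$ has the same law under $P$ and $Q$. So the $Q$-expectation of the logarithm of the left side is at most $H(K)+\mathbb E_Q\xi\le o(n)$. It follows that

$$
\begin{aligned}
I_Q(M;\tilde Y|\Theta)
&\le\mathbb E_Q\log\frac{Q(\tilde Y|M,\Theta)}{P(\tilde Y|T)}\\
&\le\mathbb E_Q\log\frac{Q(\tilde Y|M,\Theta)}{P(\tilde Y|M,\Theta)}+o(n)\\
&\le\mathbb E_Q\log\frac{Q(\tilde Y|X,M,\Theta)}{P(\tilde Y|X,M,\Theta)}+o(n).
\end{aligned} \tag{11}
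$$

The last step is data processing for relative entropy.

Let $p_\Theta$ be the density of $\tilde J$ given $\Theta$, and let $\varphi$ be the standard Gaussian density. By Lemma 2,

$$
P(\tilde Y|X,M,\Theta)\ge e^{-2k}(p_\Theta*\varphi)(\tilde J+Z).
$$

Under $Q$, the vectors $\tilde J$ and $Z$ are dependent. The added smoothing makes this harmless, by an estimate in the spirit of [17].

**Lemma 4.** *Let $p$ be the density of $J+\lambda Z'$, where $J$ has a finite second moment. For any coupling of $\tilde J\sim p$ and $Z\sim\varphi$,*

$$
\mathbb E\big[-\log(p*\varphi)(\tilde J+Z)\big]\le h(\tilde J)+n(\lambda^{-1}+\lambda^{-2}).
$$

Substituting into (11) and using (9), we get

$$
I_Q(M;\tilde Y|\Theta)\le h(\tilde J|\Theta)-h_Q(\tilde Y|X,\Theta)+n(\lambda^{-1}+\lambda^{-2})+o(n). \tag{12}
$$

#### 4) Combining the bounds

By (9),

$$
\begin{aligned}
I(M;V|\Theta)-I_Q(M;\tilde Y|\Theta)
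&=I_Q(M;V|\tilde Y,\Theta)\le I_Q(X;V|\tilde Y,\Theta)\\
&=h(V|\Theta)-h(Z)-h_Q(\tilde Y|\Theta)+h_Q(\tilde Y|X,\Theta).
\end{aligned} \tag{13}
$$

Add (12) and (13), and use (7). The term $h_Q(\tilde Y|X,\Theta)$ cancels, leaving

$$
nR\le h(V|\Theta)+h(\tilde J|\Theta)-h(Z)-h_Q(\tilde Y|\Theta)+n(\lambda^{-1}+\lambda^{-2})+o(n).
$$

Let $a_\Theta,b_\Theta$ be the parameters of Lemma 3 given $\Theta$. By (8), the four entropy terms together are at most $n\,\mathbb E\,F_\rho(a_\Theta^2,b_\Theta^2)$. The energy constraints imply

$$
\mathbb E\log a_\Theta^2\le\log(s_1+1),\qquad \mathbb E\log b_\Theta^2\le\log(s_2+\lambda^2).
$$

We apply Jensen's inequality using (6), let $n\to\infty$, and then let $\rho\uparrow\rho(E)$. This proves the following theorem.

**Theorem 1.** *For all SNRs, all $E\in(0,\infty]$ and all $\lambda>0$,*

$$
C(E)\le\min\Big\{C_r,\ F_{\rho(E)}(s_1+1,\,s_2+\lambda^2)+\lambda^{-1}+\lambda^{-2}\Big\}.
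$$

### C. Achievable Secrecy Rate

We now check the scheme of Section III. Its error probability vanishes by Section III-D and because $\pi_{\mathrm{dj}}\to1$.

#### 1) Energy

Only mode $\mathrm c$ needs attention. We have $r_m\le2u+\mathbf 1_0$. The series for $\nu$ bounds $u$ by a sum of measures indexed by $i\ge0$. The $i$th has mass at most $2^{-i}$ and is supported within radius $\sqrt{np_1}+(i+1)\sqrt{np_2}$.

Thus $r_m$ has second moment $O(n)$, uniformly in $m$. Mode $\mathrm c$ has vanishing probability, so it contributes energy $o(n)$. All three energy constraints hold.

#### 2) Leakage

The modes are independent of the relay's view of the handshake, and $X,J$ depend on the handshake only through the modes. Therefore $\mathcal L_n\le I(M;X+J)$.

If $E=\infty$, then (5) and Lemma 1(c) give $P_m=P^\circ$ for every $m$. Hence $\mathcal L_n=0$.

If $E<\infty$, each $P_m$ is within total variation $\tau_n$ of $P^\circ$. We can then couple $X+J$ with a variable independent of $M$, so that the two differ with probability at most $\tau_n$. Revealing that variable and the indicator of a difference gives

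$$
\mathcal L_n\le h_2(\tau_n)+\tau_n\log|\mathcal M|\le e^{-nE},
$$

where $h_2$ is the binary entropy function. We have obtained the following theorem.

**Theorem 2.** *For all SNRs and all $E\in(0,\infty]$, every positive rate below $\min\{C_r,F_{\rho(E)}(s_1,s_2)\}$ is achievable with exponent $E$, using one handshake round.*

#### 3) Gap to the upper bound

Let $s=\min\{s_1,s_2\}\ge1$, and take $\lambda=s^{1/3}$ in Theorem 1. Each argument of $F_{\rho(E)}$ then exceeds the corresponding $s_i$ by a factor of at most $1+s^{-1/3}$. The two bounds differ by at most $\frac12s^{-1/3}+s^{-1/3}+s^{-2/3}$. This gives our main result.

**Theorem 3.** *If $s=\min\{s_1,s_2\}\ge1$, then for every $s_r$ and every $E\in(0,\infty]$,*

$$
0\le C(E)-\min\left\{\frac12\log(1+s_r),\ \frac12\log\frac{s_1s_2}{s_1+s_2+2\sqrt{(1-e^{-2E})s_1s_2}}\right\}\le\frac{5}{2s^{1/3}} .
$$

*Whenever the first term attains the minimum, $C(E)=\frac12\log(1+s_r)$ exactly.*

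### D. Comparison with Earlier Schemes

The table gives the limiting distance below $\frac12\log s$ when $s_1=s_2=s_r=s\to\infty$.

| Scheme | Secrecy | Distance in bits | Matching converse |
|---|---|---|---|
| Modulo-and-forward [7] | weak | $1$ | no |
| Lattice code with hashing [8] | strong | $1$ | no |
| Scaled compute-and-forward [9] | weak | $1/2$ | [6] |
| Band-limited lattice code [10] | perfect | $2.44$ | no |
| Section III | exponent $E$ | $\frac12\log_2(2+2\rho(E))$ | Theorem 1 |
| Section III | perfect | $1$ | Theorem 1 |

#### 1) Comparison with weak and strong secrecy

As $E\downarrow0$, the formula of Theorem 3 tends to $\min\{C_r,F_0\}$, in agreement with the high-SNR weak secrecy results of [6] and [9]. When the second hop is not the bottleneck, the high-SNR cost of perfect secrecy is

$$
F_0-F_1=\frac12\log\Big(1+\frac{2\sqrt{s_1s_2}}{s_1+s_2}\Big).
$$

This cost is at most $1/2$ bit, with equality at $s_1=s_2$. It vanishes when one of these SNRs dominates the other.

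The separation also holds at finite SNR. At $s_1=s_2=s_r=1000$, Theorem 1 with $\lambda=10$ gives $C(\infty)<2.90$ nats. Theorem 2 gives exponentially small leakage at $3.10$ nats.

Theorem 3 can also be read as a formula for the best exponent at a given rate. Fix $0<\rho<1$ and let the three SNRs equal $s\to\infty$. At rate $\frac12\log\frac{s}{2+2\rho}$, the best exponent tends to $-\frac12\log(1-\rho^2)$.

#### 2) Comparison with MF

The MF scheme uses Gaussian jamming, whose characteristic function has no zeros. If its relay observation were independent of the message, the source signal would be too. So it cannot give perfect secrecy at a positive rate. At equal high SNRs, the scheme of Section III attains the MF rate with zero leakage.

#### 3) Comparison with perfectly secure compute-and-forward

Any perfectly secure code in the sense of [10] gives a code with $k=0$ in our model, when $s_r$ is large and one user's message serves as jamming. Theorem 1 therefore limits every such code to $\frac12\log s-\log2+o(1)$. Of the loss $\log(2e)$ in [10], the part $\log2$ is unavoidable. For one-way transmission, one handshake round removes the rest.

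## V. Performance without Feedback to the Source

Suppose now that $\mathsf S$ receives nothing, as in the networks of [6] and [7]. Theorem 1 still applies. We only need a new way to produce the modes. The construction below starts from the band-limited sampling idea of [10]. The relay then adds controlled noise, so that the error probability does not depend on what it has observed.

### A. Hidden Transmission of the Mode

Write $\operatorname{sinc}x=(\sin x)/x$, and let $g$ be the probability density proportional to

$$
\operatorname{sinc}^4(x/4)+\operatorname{sinc}^4(x/4+\pi/2).
$$

Its Fourier transform is supported in $[-1,1]$. Since $\sin^4+\cos^4\ge1/2$, it lies between two positive multiples of $(1+x^2)^{-2}$.

The source draws a bit $b$ with $\Pr(b=1)=2e^{-\delta n/2}$. It uses mode $\mathrm c$ if $b=1$ and mode $\mathrm d$ otherwise. It then draws an integer $I\equiv b\pmod2$, choosing $i$ with probability $2g(i)$. The destination draws $W\sim g$.

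The function $x\mapsto g(x)g(y-x)$ has spectrum in $[-2,2]\subset(-\pi,\pi)$. Poisson summation therefore gives

$$
\sum_{i\equiv b}2g(i)=1,\qquad \sum_{i\equiv b}2g(i)g(y-i)=(g*g)(y).
$$

So $I+W$ is independent of $b$.

In the first round the nodes send $\Delta I$ and $\Delta W$, where $\Delta$ is large. The relay retransmits $Y_0=\Delta(I+W)+Z_0$. The destination subtracts $\Delta W$, divides by $\Delta$, rounds, and reduces modulo two. It obtains $b\oplus b'$, where $b'$ is a function of $Z_0+Z_d$. The pair $(Y_0,b')$ is independent of $b$.

### B. Equalizing the Error Probability at R

Let $\epsilon(y)=\Pr(b'=1\mid Y_0=y)$. The bounds on $g$ imply

$$
g(x-w)\le c_1(1+w^2)^2g(x)\qquad\text{for all }x,w,
$$

with an absolute constant $c_1$. The same inequality holds for $g*g$.

The density of $Z_0$ given $Y_0=y$ is proportional to $\varphi(z)(g*g)((y-z)/\Delta)$. For $\Delta\ge1$, it is therefore at most $c_2(1+z^2)^2\varphi(z)$, uniformly in $y$. An error requires $|Z_0+Z_d|\ge\Delta/2$. Hence, for large $\Delta$,

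$$
\epsilon(y)\le e^{-\Delta^2/20}\qquad\text{for every }y .
$$

Choose $\Delta$ so that $2e^{-\Delta^2/20}=\eta_n$. In the second round the relay sends the number $x(y)$ determined by

$$
\Pr\big(x(y)+Z_d'<0\big)=\frac{\eta_n-\epsilon(y)}{1-2\epsilon(y)}\in[\eta_n/2,\eta_n],
$$

where $Z_d'$ is the new noise at $\mathsf D$. This number satisfies $0\le x(y)\le\Delta$. The destination flips its bit if it receives a negative value, and it is quiet exactly when the resulting bit is one.

Given any value of $(b,Y_0)$, the resulting bit differs from $b$ with probability exactly $\eta_n$. The pair of modes is therefore independent of $Y_0$, and (3) holds.

### C. Achievable Secrecy Rate

Each node spends handshake energy at most $c_0n(R+2\delta)+O(1)$, where $c_0$ is an absolute constant. The rest of the scheme is unchanged. Hence $R$ is achievable whenever $c_0R<\min\{s_1,s_2,s_r\}$ and

$$
R<\min\Big\{\tfrac12\log(1+s_r-c_0R),\ F_{\rho(E)}(s_1-c_0R,\,s_2-c_0R)\Big\}.
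$$

Let $\underline s=\min\{s_1,s_2,s_r\}$. The rates in Theorem 2 are at most $\frac12\log(1+\underline s)$, so this reduction in power costs only $O((\log\underline s)/\underline s)$ in rate. Together with Theorem 1, this gives the following theorem.

**Theorem 4.** *If the source has no receiver, the capacity with exponent $E$ is*

$$
\min\{C_r,F_{\rho(E)}(s_1,s_2)\}+O(\underline s^{-1/3})\qquad\text{as }\underline s\to\infty,
$$

*uniformly in $E\in(0,\infty]$. Two handshake rounds suffice to attain this expression.*

## VI. Conclusion

We have determined the high-SNR tradeoff between rate and leakage exponent for two-phase transmission through an untrusted relay. As the requirement rises from strong to perfect secrecy, the penalty moves from the sum of the received powers to the square of the sum of the received amplitudes. Perfect secrecy costs at most $1/2$ bit at high SNR, and exactly that much when the SNRs are equal. It can be attained without a shared key and without feedback to the source.

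The exact capacity at finite SNR remains open when the first hop is the bottleneck. It is also open whether the upper bound can be attained with no handshake at all.

## Appendix I: Proof of Lemma 1

*Codebooks.* Put $p_3=p_1+p_2+2\rho'\sqrt{p_1p_2}$, and let $\mathbb B_i$ be the centered ball of radius $\sqrt{np_i}$. Draw $X^\circ$ and $J^\circ$ independently and uniformly from $\mathbb B_1$ and $\mathbb B_2$. Let $\omega_1,\omega_2$ be their residues modulo $\Lambda$, and define

$$
\mathcal A_0=(\Lambda+\omega_1)\cap\mathbb B_1,\quad
\mathcal B=(\Lambda+\omega_2)\cap\mathbb B_2,\quad
\mathcal S=(\Lambda+\omega_1+\omega_2)\cap\mathbb B_3 .
$$

Given the residues, $X^\circ$ and $J^\circ$ are independent and uniform on $\mathcal A_0$ and $\mathcal B$. On a fundamental cell, the residues have densities $|\mathcal A_0|/\operatorname{vol}\mathbb B_1$ and $|\mathcal B|/\operatorname{vol}\mathbb B_2$. Therefore

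$$
\mathbb E\frac{|\mathcal S|}{|\mathcal A_0||\mathcal B|}
\le\frac{\det\Lambda\cdot\operatorname{vol}\mathbb B_3}{\operatorname{vol}\mathbb B_1\operatorname{vol}\mathbb B_2}
=e^{-n(F_{\rho'}(p_1,p_2)-\frac12\log v)+o(n)} .
$$

The sum $X^\circ+J^\circ$ can leave $\mathbb B_3$ only if the cosine of the angle between the two vectors exceeds $\rho'$. Call the probability of this angle event $\tau_n/6$. It is zero for $\rho'=1$, and it is $(1-\rho'^2)^{n/2}e^{o(n)}$ otherwise. Thus $\tau_n$ has the size claimed in (c).

By Markov's inequality, we can fix residues for which the ratio above is at most three times its mean and $\Pr(X^\circ+J^\circ\notin\mathcal S)\le\tau_n/2$. Let $\mu$ be uniform on $\mathcal B$. Discarding at most half of $\mathcal A_0$ leaves a set $\mathcal A$ for which, by (2),

$$
\frac{|\mathcal A||\mathcal B|}{|\mathcal S|}\ge e^{n(R+8\delta)},\qquad
\mu\{j:x+j\notin\mathcal S\}\le\tau_n\quad\text{for all }x\in\mathcal A . \tag{A.1}
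$$

All these sets have $e^{O(n)}$ points, by the minimum distance of $\Lambda$.

*Hashing.* Fix a prime $q>2\sqrt{p_1}$. Distinct points of $\mathcal A$ are then distinct modulo $q\Lambda$. Let $N$ be the smallest power of $q$ that is at least $e^{n(R+7\delta)}$. By (A.1), $N\le|\mathcal A||\mathcal B|/|\mathcal S|$. Since $|\mathcal S|\ge(1-\tau_n)|\mathcal B|$, we also have $N\le|\mathcal A|$.

Choose $\chi$ as a uniformly random linear map from $\Lambda/q\Lambda\cong\mathbb F_q^n$ to a vector space with $N$ elements. Call $\chi(x-\omega_1)$ the label of $x$. For $y\in\mathcal S$, put $\mathcal A_y=\{x\in\mathcal A:y-x\in\mathcal B\}$.

We claim that there are a constant $c_3$ and a choice of $\chi$ such that, for each $\mathcal U\in\{\mathcal A\}\cup\{\mathcal A_y:y\in\mathcal S\}$,

$$
\text{no label occurs more than }c_3\big(1+|\mathcal U|e^{\delta n}/N\big)\text{ times in }\mathcal U . \tag{A.2}
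$$

We use the list-size argument of Zyablov and Pinsker [18]. Split each $\mathcal U$ into at most $1+2|\mathcal U|e^{\delta n}/N$ pieces of size at most $Ne^{-\delta n}$. There are $e^{O(n)}$ pieces in all.

If more than $q^{d-1}$ points of a piece share a label, then $d+1$ affinely independent points share a label. The probability of this is at most

$$
(Ne^{-\delta n})^{d+1}N^{-d}\le Ne^{-\delta nd}.
$$

For a large constant $d$, a union bound proves (A.2) with $c_3=2q^{d-1}$.

Call a label *heavy* if it occurs at least $|\mathcal A|/(2N)$ times in $\mathcal A$. Heavy labels account for at least half of $\mathcal A$. By (A.2), there are at least $Ne^{-\delta n}/(4c_3)$ of them.

For a heavy label $\ell$, let $f^\ell$ be uniform on the points of $\mathcal A$ with that label. By (A.2), for $y\in\mathcal S$,

$$
(f^\ell*\mu)(y)\le w(y):=\frac{2c_3(N+|\mathcal A_y|e^{\delta n})}{|\mathcal A||\mathcal B|}.
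$$

Since $\sum_y|\mathcal A_y|\le|\mathcal A||\mathcal B|$, we have $\sum_{y\in\mathcal S}w(y)\le4c_3e^{\delta n}$.

*Binning.* Assign to the messages disjoint random groups of $\lceil e^{5\delta n}\rceil$ heavy labels. There are enough labels to do so. Let $f_m$ be the average of the $f^\ell$ in group $m$. This gives (b).

Hoeffding's inequality also holds for sampling without replacement [19]. It shows that $(f_m*\mu)(y)$ differs from its mean by more than $e^{-2\delta n}w(y)$ with probability at most $2\exp(-2e^{\delta n})$. The mean does not depend on $m$. By a union bound, some assignment satisfies

$$
|(f_m*\mu)(y)-(f_1*\mu)(y)|\le2e^{-2\delta n}w(y)\qquad\text{for all }m\text{ and all }y\in\mathcal S .
$$

Finally, obtain $\tilde p_m$ from $f_m*\mu$ by moving all mass outside $\mathcal S$ to one fixed point of $\mathcal S$. Property (a) is immediate, and (c) follows from (A.1). The sum in (d) is at most $8c_3e^{-\delta n}+\tau_n$. Since $\delta<E$, this proves (d). ∎

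## Appendix II: Proofs of Lemmas 2–4

*Proof of Lemma 2.* For $k=0$ there is nothing to prove. Given $T=t$, the relay's handshake transmissions are fixed. The handshake inputs of the other two nodes are then functions $x_0(A,t)$ and $j_0(B,t)$ with values in $\mathbb R^k$.

Let $y_0$ be the relay's observations. By Bayes' rule, the law of $(A,B)$ given $t$ has density proportional to

$$
\exp\big(-\tfrac12\|y_0-x_0-j_0\|^2\big)
$$

with respect to $P_A\times P_B$.

Let $K$ consist of the integer parts of the coordinates of $x_0$ and $j_0$. These are $2k$ integers with total second moment $O(n)$. Hence $H(K)=O(k\log(2+n/k))=o(n)$.

Given $K$ as well, the density is a function of $A$, times a function of $B$, times $\exp(-\langle\{x_0\},\{j_0\}\rangle)$, where braces denote fractional parts. The last factor lies in $[e^{-k},1]$. The ratio of the joint law to the product of its marginals equals this factor times one average of it, divided by two other averages of it. The ratio therefore lies in $[e^{-2k},e^{2k}]$. ∎

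*Proof of Lemma 3.* Let $\Psi_1,\Psi_2$ be the Knothe maps from the standard Gaussian law to the laws of $V$ and $\tilde J$. They are built one coordinate at a time from conditional distribution functions. The target densities are Gaussian convolutions, so these maps are triangular $C^1$ bijections with positive diagonal derivatives.

Let $G_1,G_2$ be standard Gaussian vectors whose coordinate pairs are i.i.d. with correlation $\rho$. Use the coupling $V=\Psi_1(G_1)$, $\tilde J=\Psi_2(G_2)$. Information density is invariant under bijections, which proves the claim about $\iota$.

Write $D_{1i}$ and $D_{2i}$ for the $i$th diagonal derivatives, evaluated at $G_1$ and $G_2$. Their logarithms are integrable, because the one-dimensional conditional densities of $V$ and $\tilde J$ are bounded and second moments are finite. The change of variables formula gives

$$
\frac1n\sum_i\mathbb E\log D_{1i}=\log a,\qquad \frac1n\sum_i\mathbb E\log D_{2i}=\log b .
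$$

Put

$$
\sigma=\sqrt{a^2+b^2+2\rho ab},\quad G_0=\frac{aG_1+bG_2}{\sigma},\quad
\kappa_1=\frac{a+\rho b}{\sigma},\quad \kappa_2=\frac{b+\rho a}{\sigma}.
$$

Then $G_0$ is standard Gaussian and is independent of $G'=(G_1-\kappa_1G_0,\,G_2-\kappa_2G_0)$. Given $G'$, the map $G_0\mapsto V+\tilde J$ is triangular with positive diagonal $\kappa_1D_{1i}+\kappa_2D_{2i}$, and so it is injective. Consequently,

$$
\begin{aligned}
h(V+\tilde J)\ge h(V+\tilde J\,|\,G')
&=h(G_0)+\sum_i\mathbb E\log(\kappa_1D_{1i}+\kappa_2D_{2i})\\
&\ge h(G_0)+n\log(\kappa_1a+\kappa_2b).
\end{aligned}
$$

The last step uses the convexity of $(x,y)\mapsto\log(\kappa_1e^x+\kappa_2e^y)$. Since $\kappa_1a+\kappa_2b=\sigma$, this is (8). ∎

*Proof of Lemma 4.* Let $\psi=-\log p$. Differentiating the Gaussian convolution gives

$$
\nabla\psi(\tilde J)=\lambda^{-1}\mathbb E[Z'|\tilde J],\qquad
\nabla^2\psi(\tilde J)=\lambda^{-2}I_n-\lambda^{-4}\operatorname{Cov}(J|\tilde J)\preceq\lambda^{-2}I_n .
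$$

In particular, $\mathbb E\|\nabla\psi(\tilde J)\|^2\le n/\lambda^2$.

For a standard Gaussian vector $Z''$ and fixed $j,z$, Jensen's inequality and Taylor's theorem give

$$
-\log(p*\varphi)(j+z)\le\mathbb E\,\psi(j+z-Z'')\le\psi(j)+\langle\nabla\psi(j),z\rangle+\frac{\|z\|^2+n}{2\lambda^2}.
$$

Now average over the given coupling. The first term becomes $h(\tilde J)$. The second is at most $n/\lambda$ by the Cauchy–Schwarz inequality, and the third becomes $n/\lambda^2$. ∎
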